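\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Infinite families with large stable genus]{Infinite families of Heegaard splittings with large stable genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each positive integer $m$ we construct a closed 3-manifold containing infinitely many Heegaard surfaces of one genus, no two of which become isotopic after $m$ stabilizations. The surfaces are strongly irreducible, have minimal genus and differ by Dehn twists along a single torus. Their genus grows linearly with $m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable 3-manifold. A \textit{Heegaard splitting} $(\Sigma, H^-, H^+)$ divides $M$ into two handlebodies along their common boundary $\Sigma$. We regard two splittings as \textit{isotopic} whenever their surfaces are ambient isotopic, even if the isotopy exchanges the handlebodies.

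Adding an unknotted handle to a Heegaard surface produces a \textit{stabilization}. By the theorem of Reidemeister~\cite{reid} and Singer~\cite{sing}, any two splittings of $M$ become isotopic after enough stabilizations. The least genus at which this happens is their \textit{stable genus}.

The splittings of a manifold are known to be complicated in two ways. First, there can be infinitely many of a single genus, as Sakuma~\cite{sak}, Morimoto and Sakuma~\cite{ms} and Bachman and Derby-Talbot~\cite{bdt} showed. In an irreducible manifold this requires an incompressible torus, by a theorem of Li~\cite{li}. Second, two splittings can need many stabilizations to become isotopic. Hass, Thompson and Thurston~\cite{htt} proved this for isotopies that respect the order of the handlebodies, and Johnson~\cite{johnson} and Bachman~\cite{bach} proved it without that restriction. Johnson also found any prescribed finite number of distinct stabilized splittings of the same genus.

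The invariant behind Johnson's examples is a finite list of signs, so it cannot distinguish the members of an infinite family. We know of no infinite family that has been shown to survive even one stabilization, and in Seifert fibered spaces none does~\cite{schul}. We show that the two phenomena occur together.

\begin{Thm}
\label{mainthm}
For every $m \geq 1$, there is a closed, orientable 3-manifold with infinitely many Heegaard splittings of genus $700m$ such that the stable genus of any two of them is greater than $701m$.
\end{Thm}

The proof is completed in Section~\ref{thm1sect}. After $m$ stabilizations these surfaces still form infinitely many isotopy classes of one genus. So no fixed number of stabilizations restores, for toroidal manifolds, the finiteness that Li proved in the atoroidal case.

The examples for unordered handlebodies in~\cite{johnson}, \cite{bach} and~\cite{takao} are amalgamations or connected sums. Ours are \textit{strongly irreducible}, meaning that every essential disk in one handlebody meets every essential disk in the other.

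\begin{Thm}
\label{mainthm2}
The splittings in Theorem~\ref{mainthm} can be chosen to be strongly irreducible, to have minimal genus, and to be the images of one splitting under the powers of a Dehn twist along an incompressible torus.
\end{Thm}

This is proved in Section~\ref{thm2sect}. Derby-Talbot~\cite{dt1} asked how many stabilizations are needed to undo such a twist. Under mild hypotheses he showed that $4g-4$ suffice in genus $g$, and he noted in~\cite{dt2} that this bound was not known to be sharp. Our theorems give a lower bound that is also linear in $g$. A preprint of Johnson~\cite{upper} gives a linear upper bound for arbitrary pairs of splittings.

We have not tried to optimize the constants. The ratio of stable genus to genus in Theorem~\ref{mainthm} is far below the $\frac{3}{2}$ obtained for pairs in~\cite{johnson} and~\cite{takao}, and we do not find the exact stable genus of our examples. Whether a stable genus can exceed the sum of the two genera is not settled here.

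Our surface consists of a planar surface $S$ and many annuli that cross a torus. (Splittings forced to cross a torus many times appear earlier in~\cite{dt2}, based on examples from~\cite{sw}.) The gluing along $S$ is so complicated that every Heegaard surface of moderate genus contains $S$ after compressions. For this step we use the spanning method of~\cite{johnson}, adapted to a subsurface as in the work of Johnson, Minsky and Moriah~\cite{jmm}.

The new step concerns the annuli. One might hope to carry out a Dehn twist gradually, reconnecting a few annuli at a time. We design the manifold so that every way of misconnecting many annuli is detected by homology modulo some prime, which depends on the misconnection. Almost all the annuli must then keep their original ends, and the number of times they wind around the torus becomes an invariant of the stabilized surface.

\section{Handlebodies with cores}
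\label{blocksect}

Fix an integer $k \geq 2$. A \textit{pattern} is a function $\sigma : \{1,\dots,k\} \rightarrow \{0,\dots,k\}$ such that each $\sigma(j)$ is either zero or greater than $j$. Assign a different prime $\ell_\sigma$ to each pattern and let $N$ be the product of these primes. By the Chinese remainder theorem there are integers $J_{ij}$, for $1 \leq j < i \leq k$, such that for every pattern $\sigma$,
\[
J_{ij} \equiv \begin{cases} 1 \pmod{\ell_\sigma} & \text{if } \sigma(j) = i, \\ 0 \pmod{\ell_\sigma} & \text{otherwise.} \end{cases}
\]
No $J_{ij}$ is divisible by $N$, since some pattern has $\sigma(j) = i$.

\begin{Lem}
\label{blocklem}
There is a genus $2k$ handlebody $V$ with disjoint, oriented simple loops $x_1,\dots,x_k,y_1,\dots,y_k$ in $\partial V$ such that the following hold.
\begin{enumerate}
\item The complement of the loops in $\partial V$ is connected.
\item There are disjoint, properly embedded disks $D_1,\dots,D_k$ such that $D_j$ meets $y_j$ in one point, misses $y_i$ for $i \neq j$ and misses $x_i$ for $i \leq j$.
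\item The group $H_1(V)$ has a basis $e_1,\dots,e_k,y_1,\dots,y_k$ in which $x_1 = e_1$ and $x_i = e_1 + Ne_i + \sum_{j<i} J_{ij}y_j$ for $i \geq 2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $V$ be a boundary connected sum of solid tori $U_1,\dots,U_k$ and $U'_1,\dots,U'_k$. Let $y_j$ be a longitude and $D_j$ a meridian disk of $U'_j$, and let $e_i$ generate $H_1(U_i)$. To begin with, let $x_1$ be a longitude of $U_1$, and for $i \geq 2$ let $x_i$ be a simple loop in $\partial U_i$ representing $Ne_i$. Conditions (1) and (2) hold. Condition (1) persists when one loop is slid over another, that is, replaced by its band sum with a parallel copy of the other.

We modify $x_2,\dots,x_k$ in that order. When the turn of $x_i$ comes, each $D_j$ with $j \geq i$ still meets the $2k$ loops in a single point. The complement of the loops together with these circles $\partial D_j$ is therefore connected. Through it we can join $x_i$ to either side of $x_1$, or of any $y_j$ with $j < i$. Sliding along such an arc adds the class of that loop to $x_i$, with whichever sign we choose, and keeps $x_i$ disjoint from $D_i,\dots,D_k$. Finitely many slides give $x_i$ the class required by (3).
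\end{proof}

We call the $2k$ loops the \textit{cores}, and we fix disjoint annular neighborhoods of them, the \textit{core annuli}. The closure $S$ of the rest of $\partial V$ is a connected planar surface with $4k$ boundary loops. By (3), the cores are linearly independent in $H_1(V)$ and each is a primitive element. On the other hand, each of the $k-1$ combinations
\begin{equation}
\label{releq}
x_i - x_1 - \sum_{\sigma(j) = i} y_j \qquad (2 \leq i \leq k)
\end{equation}
is null-homologous in $V$ modulo $\ell_\sigma$.

\begin{Lem}
\label{annlem}
A properly embedded annulus in $V$ whose boundary consists of essential loops in the core annuli is parallel into a core annulus.
\end{Lem}

\begin{proof}
The two boundary loops are homologous up to sign, so they lie in the same core annulus and cobound an annulus there. The two annuli form a torus. It is compressible in $V$ and does not lie in a ball, so it bounds a solid torus. The core is primitive in $H_1(V)$, so it is a longitude of this solid torus.
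\end{proof}

\begin{Lem}
\label{deltalem}
Up to isotopy, there is exactly one loop $\delta \subset S$ that bounds a disk in $V$ but not in $S$.
\end{Lem}

\begin{proof}
The frontier of a regular neighborhood of the union of $D_k$ and the core annulus of $y_k$ is a disk whose boundary is such a loop.

Let $D$ be any disk bounded by such a loop. The cores span $H_1(V;\mathbb{Q})$ and miss $D$, so $D$ separates. It splits $H_1(V)$ into two non-zero summands. Each core lies in one of them, and each summand contains a core. For $i \geq 2$, project the equation
\[
Ne_i = x_i - x_1 - \sum_{j<i} J_{ij}y_j
\]
to the summand that does not contain $x_i$. The terms that survive on the right must add up to a multiple of $N$. Since $x_1, y_1,\dots,y_k$ belong to a basis and no $J_{ij}$ is divisible by $N$, no term survives. Hence all the cores except $y_k$ lie on one side of $D$. In other words, $\partial D$ separates the two boundary loops of $S$ parallel to $y_k$ from the other $4k-2$.

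As $S$ is planar, two disjoint loops that divide $\partial S$ in this way are parallel. Suppose instead that two such loops intersect essentially. Put them in minimal position, let them bound disks $D$ and $D'$ meeting only in arcs, and surger $D$ along an outermost subdisk of $D'$. We obtain two new disks. By minimality, neither of their boundaries bounds a disk in $S$. These two loops and $\partial D$ bound a pair of pants, so they divide the components of $\partial S$ into three non-empty sets. This is impossible, because all three loops divide $\partial S$ in the same way.
\end{proof}

Form an orientable manifold $H$ from $V$ by attaching, for each $j$, a copy of $(\text{annulus}) \times [0,1]$ whose ends are the core annuli of $x_j$ and $y_j$. The complement of $S$ in $\partial H$ consists of $2k$ annuli.

We use the \textit{arc and curve complex} of $S$. Its vertices are the isotopy classes of essential arcs and of essential, non-peripheral loops, and two vertices are adjacent if they have disjoint representatives. Write $d$ for its path metric. Given a simple loop $c \subset \partial H$, put it in minimal position with $\partial S$ and let $\pi(c)$ be the set of vertices represented by components of $c \cap S$. We say that $c$ \textit{cuts} $S$ if $\pi(c)$ is non-empty. This fails only when $c$ is trivial or parallel to a component of $\partial S$.

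The following facts are standard~\cite{mm1, mm2}. If $c$ and $c'$ cut $S$, then the diameter of $\pi(c) \cup \pi(c')$ is bounded in terms of their intersection number, and is at most one if they are disjoint. A pseudo-Anosov homeomorphism of $S$ has unbounded orbits.

\begin{Lem}
\label{disklem}
The manifold $H$ is a handlebody. The boundary $c$ of any essential disk in $H$ cuts $S$, and some vertex of $\pi(c)$ is within distance one of $\delta$.
\end{Lem}

\begin{proof}
Make the attachments in the order $j = 1,\dots,k$. The disk $D_j$ is not affected by the earlier attachments. It meets $y_j$ once and misses $x_j$. So the core annulus of $y_j$ is longitudinal in a solid torus cut off by a disk that misses $x_j$. The $j$th attachment turns this solid torus into a collar of the core annulus of $x_j$. The result is a handlebody with a 1-handle added, which is again a handlebody.

Let $D$ be an essential disk with $c = \partial D$ in minimal position with $\partial S$. The core annuli are incompressible to both sides, so we can arrange that $D$ meets them only in arcs. If there are no arcs, then $D$ lies in $V$ and $c = \delta$.

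Otherwise let $D'$ be an outermost subdisk, bounded by an arc $a$ in a core annulus $A$ and an arc $b \subset c$. If $D'$ were outside $V$, then $b$ would lie in an annulus of $\partial H \setminus S$ with both ends on one boundary loop, contrary to minimal position. So $D' \subset V$ and $b$ is an essential arc in $S$. If $a$ spans $A$, take the frontier of a neighborhood of $D' \cup A$ in $V$. If it does not, push $a$ out of $A$ to move $\partial D'$ into $S$. In both cases we obtain a disk in $V$ whose boundary lies in $S$, bounds no disk in $S$, and can be made disjoint from $b$. By Lemma~\ref{deltalem}, this boundary is $\delta$.
\end{proof}

\section{Twisting a Heegaard splitting}
\label{twistsect}

Let $B$ be the annulus $(\mathbb{R}/2k\mathbb{Z}) \times [0,1]$, with boundary circles $\partial_0 B$ and $\partial_1 B$. The boundary points $(p,0)$ and $(p,1)$ with $p$ an integer are \textit{marked}. They cut each circle into $2k$ \textit{segments}. For $1 \leq i \leq k$, we call $[2i-1,2i]$ the $i$th \textit{negative} segment and $[2i,2i+1]$ the $i$th \textit{positive} segment. Let $Y = B \times S^1$, with its circle fibers oriented coherently. A surface in $Y$ is \textit{vertical} if it is a union of fibers.

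Attach two copies $V^-$ and $V^+$ of $V$ to $Y$ as follows.
\begin{itemize}
\item The core annuli of $x_i$ and $y_i$ in $V^-$ are glued to the annuli over the $i$th negative segments of $\partial_0 B$ and $\partial_1 B$, respectively.
\item The core annuli of $x_{k+1-i}$ and $y_{k+1-i}$ in $V^+$ are glued to the annuli over the $i$th positive segments of $\partial_0 B$ and $\partial_1 B$, respectively.
\end{itemize}
Each gluing map is chosen to reverse the orientation of the annulus and to take the oriented core to an oriented fiber. Notice that the cores of $V^+$ are listed in the opposite order from those of $V^-$. This will be crucial in Section~\ref{chordsect}.

The two copies of $S$ now have the same boundary, namely the fibers over the marked points, and they induce opposite orientations on it. Both are connected and planar, so there is an orientation reversing homeomorphism between them that fixes the boundary pointwise. Gluing by such a map gives a closed, orientable manifold $M$. We write $S$ for the common image of the two surfaces and $\delta^-, \delta^+ \subset S$ for the two copies of $\delta$. By composing the gluing map with a power of a pseudo-Anosov homeomorphism, we arrange that
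\begin{equation}
\label{disteq}
d(\delta^-,\delta^+) > d_0,
\end{equation}
where $d_0 \geq 4$ is a constant, depending only on $k$, that will be specified in Section~\ref{labelsect}.

Let $\Sigma$ be the union of $S$ and the $2k$ vertical annuli over the arcs $\{p\} \times [0,1]$ with $p$ an integer. It is a closed surface of genus $2k$, and each of its sides $H^\pm \supset V^\pm$ is a copy of $H$. So $(\Sigma,H^-,H^+)$ is a Heegaard splitting.

Let $F \subset Y$ be the torus over the middle circle of $B$. Let $\tau$ be the Dehn twist along $F$ obtained by taking the product of a Dehn twist in the interior of $B$ with the identity of $S^1$. Our splittings are
\[
(\Sigma_n,H^-_n,H^+_n) = \tau^n(\Sigma,H^-,H^+), \qquad n \in \mathbb{Z}.
\]

\begin{Lem}
\label{irrlem}
The surface $\Sigma$ is strongly irreducible, $M$ is irreducible and $F$ is incompressible.
\end{Lem}

\begin{proof}
By Lemma~\ref{disklem}, disjoint essential disks on opposite sides of $\Sigma$ would give $d(\delta^-,\delta^+) \leq 3$. So $\Sigma$ is strongly irreducible. Haken's lemma~\cite{haken}, that every splitting of a reducible manifold is reducible, now shows that $M$ is irreducible. The torus $F$ is non-separating, so a compression would produce a non-separating sphere.
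\end{proof}

In particular, the fibers of $Y$ are non-trivial in $\pi_1(M)$.

\section{Labeling level surfaces}
\label{labelsect}

Choose a \textit{sweep-out} $f : M \rightarrow [-1,1]$ for $\Sigma$. That is, $f^{-1}(\pm 1)$ is a spine of $H^\pm$, and the rest of $M$ is identified with $\Sigma \times (-1,1)$ so that $f$ is the projection and $\Sigma = \Sigma \times \{0\}$. Write $P_t = f^{-1}(t)$.

We choose the product structure near $\Sigma$ to respect $Y$. For some small $\eta > 0$, the region $R = S \times [-\eta,\eta]$ meets $Y$ exactly in $\partial S \times [-\eta,\eta]$. For $|t| \leq \eta$, the surface $P_t \cap Y$ consists of vertical annuli over arcs of the form $\{w\} \times [0,1]$. Removing $R$ from $V^\pm$ leaves a slightly smaller copy of $V^\pm$.

\begin{Def}
A \textit{copy} of $S$ at level $t$ is a subsurface of $P_t$ that is isotopic in $P_t$ to $S \times \{t\}$. Let $T$ be a closed surface dividing $M$ into sides $W^-$ and $W^+$. A copy is \textit{below} $T$ if, after finitely many disjoint open disks are removed from its interior, what remains is a compact surface in the interior of $W^-$ with the original boundary loops among its own. It is \textit{above} $T$ if the same holds for $W^+$. We say that $T$ \textit{spans} if there is a copy below it and a copy above it.
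\end{Def}

The two conditions on a copy persist when $T$ or the copy is moved slightly. A copy below $T$ stays below when $W^-$ grows, and a copy above $T$ stays above when $W^+$ grows.

\begin{Def}
A surface $T$ is \textit{tame} if the following hold for some $\epsilon > 0$.
\begin{enumerate}
\item Each of the handlebodies $f^{-1}([-1,-1+\epsilon])$ and $f^{-1}([1-\epsilon,1])$ contains an essential disk disjoint from $T$.
\item The function $f|_T$ has finitely many critical values in $[-1+\epsilon,1-\epsilon]$. Each is attained at no more than three critical points, and these have the local form $\pm u^2 \pm v^j$ plus a constant, with $2 \leq j \leq 4$.
\end{enumerate}
\end{Def}

A compact two-parameter family of embedded surfaces can be perturbed so that all its members are tame. First arrange that no member contains an entire edge of a spine. Small meridian disks of the spines and compactness then give a single $\epsilon$ for which (1) holds throughout, and (1) is an open condition. Condition (2) holds after a further perturbation, by the classification of singularities of functions in codimension at most two~\cite{cerf, hw}.

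For a tame surface, the level sets on the two sides of a critical value agree, up to isotopy, outside at most three disks, and each disk contains at most two arcs of each level set. A loop from one of them therefore has bounded intersection number with a loop from the other. So there is a constant $C \geq 1$, depending only on $k$, with the following property. If two level loops of $f|_T$ cut $S$, and their levels in $[-1+\epsilon,1-\epsilon]$ are regular and separated by at most one critical value, then the union of their projections has diameter at most $C$. We take
\[
d_0 = (9k+3)C + 4.
\]

The next lemma is a coarse version of the distance bounds in~\cite{bs}, \cite{st} and~\cite{jmm}. We include the proof because we need it for functions that are not Morse.

\begin{Lem}
\label{labellem}
If $T$ is a tame Heegaard surface of genus at most $3k$, then some copy of $S$ is below or above $T$.
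\end{Lem}

\begin{proof}
Suppose first that at some regular level $t$, no loop of $T \cap P_t$ cuts $S$. Then some copy $S' \subset P_t$ has boundary disjoint from $T$ and meets $T$ only in trivial loops. The complement in $S'$ of the disks they bound is connected and lies on one side of $T$. So $S'$ is below or above $T$.

Suppose instead that every regular level in $[-1+\epsilon,1-\epsilon]$ has a loop that cuts $S$. Choose one such loop from each interval of regular values, and list them in order as $c_0,\dots,c_q$. Call an interval \textit{lower} if its level loops can be isotoped off the boundary of an essential disk in $H^-$, and \textit{upper} if the same holds for $H^+$. By tameness, the first interval is lower and the last is upper. Let $a$ be the index of the last lower interval and let $b \geq a$ be the first index from $a$ onward whose interval is upper.

By Lemma~\ref{disklem}, $\pi(c_a)$ is within distance two of $\delta^-$ and $\pi(c_b)$ is within distance two of $\delta^+$. If $b \leq a+1$ this contradicts \eqref{disteq}. Otherwise choose regular values $t' \leq t''$ in the intervals numbered $a+1$ and $b-1$.

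At a regular level $t \in [t',t'']$, every loop that is trivial in $T$ is trivial in $P_t$. If not, take one that is innermost in $T$ among those essential in $P_t$. The other loops in the disk it bounds are trivial in $P_t$, so it is null-homotopic on one side of $P_t$. By Dehn's lemma the interval would be lower or upper.

Call a loop in $\Sigma$ \textit{extreme} if it is isotopic to a loop of $T \cap P_{t'}$ or $T \cap P_{t''}$. Let $c$ and $c'$ be two of $c_{a+1},\dots,c_{b-1}$, with $c$ not extreme, and suppose that they cobound an annulus in $T$. Move along the annulus from $c$ until the first essential loop at level $t'$ or $t''$, or until $c'$ if there is none. The loops at levels $t'$ and $t''$ that we pass on the way are trivial in $T$, so they can be capped off by disks in the level surfaces. This gives a homotopy of $c$ in $\Sigma \times [t',t'']$. Since $c$ is not extreme, the homotopy ends at $c'$. Thus $c$ and $c'$ are isotopic in $\Sigma$.

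The loops $c_{a+1},\dots,c_{b-1}$ are disjoint and essential in $T$, so they fall into at most $9k$ isotopy classes in $T$. By the last paragraph, those that are not extreme fall into at most $9k$ isotopy classes in $\Sigma$. Start from the last of these loops that is isotopic to a loop at level $t'$, stop at the first from then on that is isotopic to a loop at level $t''$, and omit repetitions. Together with $c_a$ and $c_b$, this gives a chain of at most $9k+3$ steps, each moving the projection by at most $C$. Hence $d(\delta^-,\delta^+) \leq d_0$, a contradiction.
\end{proof}

\section{Reducing spanning surfaces}
\label{reducesect}

From now on, $m \geq 0$ is an integer with
\begin{equation}
\label{meq}
236m + 96 < k.
\end{equation}
Let $T$ be a Heegaard surface of genus at most $2k+m$ with sides $W^\pm$. Let $S_1,\dots,S_r$ be copies of $S$ at increasing levels, each below or above $T$, with both kinds occurring. An ambient isotopy of the form $(w,t) \mapsto (h_t(w),\rho(t))$ takes them to surfaces $S \times \{t_i\}$ with $-\eta = t_1 < \dots < t_r = \eta$. We apply this isotopy to $T$ and to the copies.

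Make $T$ transverse to the copies. Every loop of intersection bounds a disk in a copy, so surgery along innermost disks makes the surface disjoint from them. A \textit{reduction} of $T$ is a surface obtained from this one by a sequence of the following moves:
\begin{itemize}
\item surgery along a disk disjoint from the copies;
\item isotopy fixing the copies;
\item deletion of a sphere component together with everything in the ball it bounds.
\end{itemize}
In the last move the ball exists by Lemma~\ref{irrlem}. It misses the copies, because each copy contains non-trivial loops.

A reduction $T'$ inherits sides $W'^{\pm}$. Each copy that was below $T$ lies in $W'^-$, since its boundary does, and each copy that was above $T$ lies in $W'^+$. After finitely many disks are removed, $T'$ is isotopic in $M$ to a subsurface of $T$.

Define the \textit{complexity} of a surface to be the sum of $2g-1$ over its components of genus $g > 0$. Surgery along an essential loop lowers the complexity, and no move raises it. Likewise, no move raises the sum of $-\chi$ over these components.

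\begin{Lem}
\label{reducelem}
There is a reduction $T'$ without spheres that meets $R$ in a single surface $S \times \{t_0\}$. All but at most $6m$ of its $4k$ boundary loops lie on components of $T' \setminus R$ that are vertical annuli in $Y$.

In particular, $T$ has genus at least $2k$, and the copies below $T$ lie either all at lower levels or all at higher levels than the copies above $T$.
\end{Lem}

\begin{proof}
Choose a reduction $T'$ without spheres that has the least complexity and, subject to this, meets $\partial Y$ in the fewest loops. Then $T'$ is incompressible in the complement of the copies. The boundaries of the copies cut $\partial Y$ into annuli. Innermost disk arguments show that every loop of $T' \cap \partial Y$ is essential in one of them, so we may take it to be a fiber. As fibers are non-trivial in $M$, the pieces into which $\partial Y$ cuts $T'$ are incompressible and none is a disk. No piece is parallel into one of the annuli, for we could push it across and remove loops.

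Consider the pieces in a slab $S \times [t_i,t_{i+1}]$. None is closed, since the slab is a handlebody. A connected incompressible surface in $S \times I$ with non-empty boundary in $\partial S \times I$ is parallel either to $S$ or into $\partial S \times I$~\cite[Proposition~3.1]{wald}. So each piece is parallel to $S$. The number of them is odd exactly when $S_i$ and $S_{i+1}$ are on opposite sides of $T'$. Thus $R$ contains at least one piece.

Each piece in $R$ has $-\chi = 4k-2$, all other pieces have $-\chi \geq 0$, and $-\chi(T') \leq 4k+2m-2$. By \eqref{meq}, there is exactly one piece in $R$. We isotope it to $S \times \{t_0\}$. The last assertions of the lemma follow.

The components of $T' \setminus R$ have total $-\chi$ at most $2m$. A component with $b$ boundary loops that is not an annulus has $-\chi \geq b/3$. So at most $6m$ boundary loops lie on components other than annuli. By Lemma~\ref{annlem}, no piece in $V^-$ or $V^+$ is an annulus. Hence each annulus component is a single piece lying in $Y$. Disjoint annuli in $Y$ bounded by fibers can be made vertical by an isotopy that fixes $\partial Y$.
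\end{proof}

If $T$ spans, then the lemma applies to any finite collection of copies below and above it, once they have been moved slightly to distinct levels. So the following does not depend on the copies used.

\begin{Def}
A spanning Heegaard surface of genus at most $2k+m$ spans \textit{positively} if the copies below it lie at lower levels than the copies above it. Otherwise it spans \textit{negatively}.
\end{Def}

\section{Counting chords}
\label{chordsect}

Let $T'$ be as in Lemma~\ref{reducelem}. By adjusting the levels $t_i$ we may assume that $t_0 = 0$, so that $T'$ contains $S$. The vertical annuli of the lemma lie over disjoint arcs in $B$ that join marked points. We call these arcs \textit{chords}. There are $2k-\mu$ chords, where $\mu \leq 3m$, and they cut $B$ into at most $2k-\mu+1$ \textit{regions}. Each of the $4k$ cores of $V^-$ and $V^+$ lies over a point of one region.

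A pattern $\sigma$ determines $2k-2$ combinations of cores, namely those in \eqref{releq} for each of $V^-$ and $V^+$. Call a region \textit{$\sigma$-null} if, in each of these combinations, the coefficients of the cores over that region add up to zero.

\begin{Lem}
\label{nulllem}
For every pattern $\sigma$, the number of $\sigma$-null regions is at most
\[
\beta = 2m + \mu + 3.
\]
\end{Lem}

\begin{proof}
Use coefficients modulo $\ell_\sigma$. Let $Q \subset T'$ be the union of $S$ and the annuli over the chords. It has genus $2k-\mu$, and after disks are removed it is isotopic to a subsurface of $T$. Because $T$ is a Heegaard surface, $H^1(M) \rightarrow H^1(T)$ is injective. So the classes in $H^1(M)$ that vanish on $Q$ form a subspace of dimension at most
\[
2(2k+m) - 2(2k-\mu) = 2m + 2\mu.
\]

The $2k-2$ combinations are linearly independent as formal sums of cores. Let $\xi$ be an element of their span whose coefficients add up to zero over every region. The parts of $\xi$ in $\partial V^-$ and $\partial V^+$ bound 2-chains in $V^-$ and $V^+$ that meet the boundary only in the cores. Also, $\xi$ bounds a sum of vertical annuli in $Y$ lying over arcs in the regions. Together these form a 2-cycle disjoint from $Q$, whose dual class in $H^1(M)$ vanishes on $Q$.

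This class determines $\xi$. Indeed, by Lemma~\ref{blocklem}(1), each core is crossed once by a loop in $\partial V^\pm$ that misses the other cores. The value of the class on this loop is, up to sign, the coefficient of that core.

Each region imposes one linear condition on $\xi$, and a $\sigma$-null region imposes none. If $u$ regions are $\sigma$-null, we conclude that
\[
(2k-2) - (2k-\mu+1-u) \leq 2m + 2\mu.
\]
This says that $u \leq \beta$.
\end{proof}

\begin{Lem}
\label{standardlem}
There are an integer $n$ and a set $I \subset \{1,\dots,k\}$ with the following properties. At most
\[
\nu = 58m + 24
\]
indices are missing from $I$. After an isotopy supported in $Y$, the surface $T'$ contains the two annuli of $\Sigma_n \cap Y$ that end over the marked points $2i-1$ and $2i$, for every $i \in I$.
\end{Lem}

\begin{proof}
A chord with both ends in $\partial_1 B$ cuts off a disk from $B$. The region in this disk adjacent to the chord misses $\partial_0 B$, so only cores $y_j$ lie over it. Such a region is null for the zero pattern, and different chords give different regions. By Lemma~\ref{nulllem}, there are at most $\beta$ such chords. At most $2\mu$ marked points are not ends of chords. So the number $\theta$ of chords joining $\partial_0 B$ to $\partial_1 B$ satisfies
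\[
2k - \theta \leq 2\beta + 2\mu.
\]

These chords cut $B$ into $\theta$ rectangles. Call a rectangle \textit{thin} if it contains just one segment of each boundary circle. For each circle, at most $2k-\theta$ rectangles contain more than one of its segments. So there are at least $\theta - 2(2k-\theta)$ thin rectangles, and at most $3(2k-\theta) \leq 6\beta + 6\mu$ segments of $\partial_0 B$ lie outside them.

A thin rectangle is a region. Its two segments are both negative or both positive, because they face the same side of the separating surface $T'$. So exactly two cores lie over it, say $x_i$ and $y_j$, and they belong to the same one of $V^\pm$. Call the rectangle \textit{backward} if $i > j$.

Define a pattern by setting $\sigma(j) = i$ for each backward rectangle belonging to $V^-$, and $\sigma(j) = 0$ for all other $j$. By \eqref{releq}, each of these rectangles is $\sigma$-null, so there are at most $\beta$ of them. The same argument, with another pattern, shows that at most $\beta$ backward rectangles belong to $V^+$.

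Now suppose that the $i$th negative and $i$th positive segments of $\partial_0 B$ both lie in thin rectangles. The chord between the two rectangles runs from $(2i,0)$ to some point $(2j,1)$. The negative rectangle carries the cores $x_i$ and $y_j$ of $V^-$. The positive one carries the cores $x_{k+1-i}$ and $y_{k+1-j}$ of $V^+$. If $i > j$ the first is backward, and if $i < j$ the second is backward.

Let $I$ be the set of $i$ for which a thin rectangle joins the $i$th negative segments of the two circles. We have shown that the number of indices missing from $I$ is at most
\[
(6\beta + 6\mu) + 2\beta = 16m + 14\mu + 24 \leq \nu.
\]
Each chord bounding one of these rectangles joins a point $(p,0)$ to $(p,1)$. It is therefore isotopic, fixing its ends, to the image of $\{p\} \times [0,1]$ under some power of the Dehn twist of $B$. The chords are disjoint, so the power is the same for all of them.
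\end{proof}

\section{The twisting number}
\label{numbersect}

The integer $n$ in Lemma~\ref{standardlem} was found by reducing $T$. To see that it does not depend on the reduction, we will recover it from the homology of $W^-$.

Let $S'$ be a copy below $T$ and let $S''$ be a copy above $T$ at a higher level. The boundary loops of a copy correspond to those of $S$, and so to the marked points. Let $A$ be the annulus in the level surface of $S''$, complementary to $S''$, that joins the loops corresponding to $(1,0)$ and $(1,1)$. Its boundary lies in the interior of $W^+$.

Algebraic intersection with $A$ defines a homomorphism from $\pi_1(M \setminus \partial A)$ to $\mathbb{Z}$. Letting the generator act as multiplication by $z$, we obtain a local system of one-dimensional vector spaces over $\mathbb{Q}(z)$ on $M \setminus \partial A$, with a trivialization over $M \setminus A$. All homology in this section has these coefficients.

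For $1 \leq i \leq k$, let $a_i$ and $b_i$ be the boundary loops of $S'$ that correspond to $(2i,0)$ and $(2i,1)$, oriented as fibers. They lie in $W^- \setminus A$, so they define classes in $H_1(W^-)$. Let $E$ be the $\mathbb{Q}(z)$-vector space with basis $a_1,\dots,a_k,b_1,\dots,b_k$, and define
\[
K(T) = \ker\big(E \rightarrow H_1(W^-)\big).
\]
This subspace may depend on $S'$ and $S''$. It is unchanged by an isotopy of $T$ that avoids their boundaries. It is also unchanged when $T$ and the copies are moved together, as at the start of Section~\ref{reducesect}.

Let $L_n \subset E$ be the span of the $k$ vectors $a_i - z^n b_i$. Note that $L_n \cap L_{n'} = 0$ for $n \neq n'$.

\begin{Lem}
\label{modellem}
Let $S' = S \times \{-t\}$ and $S'' = S \times \{t'\}$ with $t,t' \in (0,\eta]$. If $T$ is $\Sigma_n$, or is obtained from it by stabilizing in a small ball away from these copies and from $A$, then $K(T) = L_n$.
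\end{Lem}

\begin{proof}
The handlebody $H^-_n$ consists of $V^-$, which misses $A$, and $k$ solid tori. The $i$th solid torus runs from $x_i$ to $y_i$ and crosses $A$ algebraically $n$ times. By the Mayer--Vietoris sequence, the kernel of $H_1(V^-) \rightarrow H_1(H^-_n)$ is spanned by the classes $x_i - z^n y_i$. (This holds for one of the two coorientations of $A$, which we fix once and for all.) The loops $a_i$ and $b_i$ are parallel in $V^-$ to $x_i$ and $y_i$, and these are linearly independent. So $K(\Sigma_n) = L_n$. A stabilization adds a 1-handle to $H^-_n$, which does not change the kernel.
\end{proof}

\begin{Lem}
\label{numberlem}
Let $T$ be a Heegaard surface of genus at most $2k+m$ that spans positively. There is a unique integer $n$ such that, for every choice of $S'$ and $S''$,
\begin{equation}
\label{majeq}
\dim\big(K(T) \cap L_n\big) > \tfrac{1}{2} \dim K(T).
\end{equation}
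\end{Lem}

\begin{proof}
For a single choice of copies, at most one $n$ satisfies \eqref{majeq}, since the subspaces $L_n$ intersect pairwise trivially. So it suffices to find, for any two choices, an integer that works for both. Move the four copies slightly so that their levels are distinct, and apply Lemmas~\ref{reducelem} and~\ref{standardlem} to all four at once. We obtain a reduction $T'$, an integer $n$ and a set $I$. Let $S'$, $S''$ be either of the two choices. The reduction avoids their boundaries, so $K(T')$ is defined in the same way as $K(T)$.

We first compare $K(T)$ with $K(T')$. Cutting the negative side along a disk does not change the kernel, because adding a 1-handle is injective on $H_1$. Deleting a sphere does not change it either. Adding a 2-handle to the negative side enlarges the kernel by at most one dimension, and not at all if the attaching loop is trivial in the surface. The complexity of $T$ is at most $4k+2m-1$ and that of $T'$ is at least $4k-1$. So at most $2m$ surgeries are along essential loops. Hence $K(T)$ is a subspace of $K(T')$ of codimension at most $2m$.

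For $i \in I$, the loops $a_i$ and $b_i$ cobound an annulus in $W'^-$. It rises from $a_i$ in $\partial S \times [-\eta,0)$, follows the annulus of $\Sigma_n$ over the point $2i$ on its negative side, and descends to $b_i$. Thus $a_i - z^n b_i \in K(T')$. It follows that
\[
\dim\big(K(T) \cap L_n\big) \geq k - \nu - 2m.
\]

For an upper bound, let $Q'$ be the union of $S$ and the $2|I|$ annuli given by Lemma~\ref{standardlem}, so that $Q' \subset T' \cap \Sigma_n$. The interior of $W'^-$ lies in $X = M \setminus (Q' \cup \partial A)$. Now $X$ is the union of the interiors of $H^-_n$ and $H^+_n \setminus \partial A$, joined along the at most $2\nu$ open annuli of $\Sigma_n \setminus Q'$. By the Mayer--Vietoris sequence, the kernel of $H_1(H^-_n) \rightarrow H_1(X)$ has dimension at most $2\nu$. With Lemma~\ref{modellem}, this gives
\[
\dim K(T) \leq \dim K(T') \leq k + 2\nu.
\]

So \eqref{majeq} holds as soon as $2(k-\nu-2m) > k+2\nu$. This inequality reads $k > 236m + 96$, which is \eqref{meq}.
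\end{proof}

\begin{Def}
The integer in Lemma~\ref{numberlem} is the \textit{twisting number} of $T$.
\end{Def}

The sign with which a surface spans, and its twisting number when the sign is positive, are unchanged by small isotopies. This is because the same two copies serve for all nearby surfaces and give the same subspace $K(T)$.

\section{Isotopies of Heegaard surfaces}
\label{isotopysect}

A spanning surface need not continue to span during a long isotopy. We get around this by allowing the surface to move within its own sweep-out.

Let $T_r$, $r \in [0,1]$, be an ambient isotopy of Heegaard surfaces of genus at most $3k$. Choose a sweep-out for $T_0$ and carry it along by the isotopy. This gives surfaces $T_{r,s}$ for $s \in (-1,1)$, with $T_{r,0} = T_r$. The side $W^-_{r,s}$ grows with $s$. It shrinks to a graph as $s$ tends to $-1$, and $W^+_{r,s}$ shrinks to a graph as $s$ tends to $1$.

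\begin{Lem}
\label{isotopylem}
For some $s_0 \in (0,1)$, and after an arbitrarily small perturbation of the family, the set of $(r,s) \in [0,1] \times [-s_0,s_0]$ for which $T_{r,s}$ spans is non-empty and connected.
\end{Lem}

\begin{proof}
Fix $r$. Some level surface of $f$ meets the graph to which $W^-_{r,s}$ shrinks in finitely many points. A copy of $S$ in this level whose boundary avoids those points is above $T_{r,s}$ for all $s$ near $-1$. Similarly, there is a copy below $T_{r,s}$ for all $s$ near $1$. By openness and compactness, there is an $s_0$ such that every $T_{r,-s_0}$ has a copy above it and every $T_{r,s_0}$ has a copy below it.

Perturb the family over $[0,1] \times [-s_0,s_0]$ so that all its members are tame. A small enough perturbation preserves the last property, and keeps the surfaces with a given $r$ disjoint and nested.

Let $\mathcal{B}$ and $\mathcal{A}$ be the sets of parameters for which there is a copy below or above $T_{r,s}$, respectively. They are open, and they cover the rectangle by Lemma~\ref{labellem}. For each $r$, the set $\mathcal{B}$ meets the arc $\{r\} \times [-s_0,s_0]$ in an interval containing its top, and $\mathcal{A}$ meets it in an interval containing its bottom. So $\mathcal{A} \cap \mathcal{B}$ meets every such arc in a non-empty interval. An open subset of the rectangle with this property is connected.
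\end{proof}

\section{The Proof of Theorem~\ref{mainthm}}
\label{thm1sect}

Given $m \geq 1$, take $k = 350m$, so that \eqref{meq} holds. Let $M$ and the surfaces $\Sigma_n$ be as in Section~\ref{twistsect}. They have genus $2k = 700m$.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose that $\Sigma_i$ and $\Sigma_j$ have a common stabilization of genus at most $701m = 2k+m$. Then there is an isotopy $T_r$ from a stabilization $T_0$ of $\Sigma_i$ to a stabilization $T_1$ of $\Sigma_j$, both of this genus. We may assume that the stabilizations are made as in Lemma~\ref{modellem}, for the copies $S \times \{-\eta\}$ and $S \times \{\eta\}$. Label the sides of $T_0$ so that $W^-$ is the stabilization of $H^-_i$, and carry the labels along the isotopy.

Extend the isotopy to a family $T_{r,s}$ as in Lemma~\ref{isotopylem}. The surfaces $T_0$ and $T_1$ both span, and they still do after the perturbation. So the parameters $(0,0)$ and $(1,0)$ lie in the connected set given by that lemma.

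The sign of spanning is locally constant on this set and is positive at $(0,0)$. It is therefore positive throughout. If the isotopy took $W^-$ to the stabilization of $H^+_j$, then $T_1$ would span negatively. So it takes $W^-$ to the stabilization of $H^-_j$.

The twisting number is now defined and locally constant on the whole set, hence constant. By Lemma~\ref{modellem}, it equals $i$ at $(0,0)$ and $j$ at $(1,0)$. Thus $i = j$.
\end{proof}

The same proof applies to every $k$ and $m$ satisfying \eqref{meq}. In genus $2k$, for $k > 96$, any two of the surfaces $\Sigma_n$ therefore have stable genus at least $2k + (k-96)/236$.

\section{The Proof of Theorem~\ref{mainthm2}}
\label{thm2sect}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
By construction $\Sigma_n = \tau^n(\Sigma)$, where $\tau$ is a Dehn twist along $F$. Lemma~\ref{irrlem} shows that $F$ is incompressible and that $\Sigma$ is strongly irreducible. The same is then true of every $\Sigma_n$.

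It remains to check that the genus is minimal. Let $T$ be a Heegaard surface for $M$ of genus at most $2k$. Applied to the constant isotopy, Lemma~\ref{isotopylem} shows that $T$ is isotopic to a surface that spans. By Lemma~\ref{reducelem}, its genus is at least $2k$.
\end{proof}

\end{document}
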